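\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}

\title{An embedding theorem for the Leavitt algebra $L_K(1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S88, 16S85, 16S10, 16G20, 16E60}
\keywords{Weighted Leavitt path algebra, universal localisation, free field, embedding theorem}

\begin{document}

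\begin{abstract}
We prove that a finitely generated algebra over a field $K$ embeds in the Leavitt algebra $L_K(1,2)$ if and only if it embeds in a universal localisation of a path algebra. It follows that $L_K(1,2)$ contains the weighted Leavitt path algebra of every countable row-finite weighted graph, every finitely generated subalgebra of a free field, and every countable free product of its own unital subalgebras.
\end{abstract}

\maketitle

\section{Introduction}
R. Hazrat \cite{hazrat} defined the weighted Leavitt path algebras (wLpas) as a common framework for the Leavitt path algebras (Lpas) and all of Leavitt's algebras $L_K(m,n)$. R. Preusser \cite{preusser} showed that the wLpa of a finite weighted graph is built from a product of fields by the universal constructions of G. Bergman \cite{bergman}. From this he computed its $V$-monoid and deduced that it is hereditary. He also found many wLpas that are isomorphic neither to an Lpa nor to a Leavitt algebra. In this paper we show that the difference disappears if one passes to subalgebras, and that the same holds for a much larger class of hereditary algebras.

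Kirchberg's embedding theorem says that the Cuntz algebra $\mathcal O_2$ contains every separable exact $C^*$-algebra \cite{kp}. The algebraic counterpart of $\mathcal O_2$ is $L_K(1,2)$, and one would like to know which algebras it contains. N. Brownlowe and A. S{\o}rensen proved that it contains the Lpa of every countable graph \cite{bs1}. They also showed that the most direct analogue of Kirchberg's theorem fails for $*$-rings over the integers \cite{bs2}.

The algebras considered here are the universal localisations of path algebras. They arise from a path algebra by inverting an arbitrary set of matrices, which need not be square. Examples are the Lpas of finite graphs, the algebras $L_K(m,n)$, Cohn's free fields \cite{cohn} and the regular algebras of P. Ara and M. Brustenga \cite{ab}. Our main result, Theorem \ref{main}, states that \emph{every finitely generated subalgebra of such a localisation embeds in $L_K(1,2)$}. Since $L_K(1,2)$ is itself such a localisation, this is also a necessary condition.

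The method of \cite{bs1} uses the generators and relations of an Lpa. Our proof starts instead from A. Schofield's description of a universal localisation of a hereditary algebra as a union of iterated extensions of finite-dimensional modules \cite{schofield2}. The path algebra acts on this union by operators that have a finite description. The adjoined inverses, however, act by a recursion of unbounded length. The new step is Lemma \ref{block}, which changes the splitting of the extensions so that the recursion stops. Its proof is related to the finite Hankel rank of a rational series, see \cite{br}.

Our theorem is not a complete analogue of Kirchberg's. We do not have an intrinsic criterion, comparable to exactness, for an algebra to embed in $L_K(1,2)$. In particular we do not know whether every finitely presented formally smooth algebra does.

The paper is arranged as follows. Section 2 fixes notation. In Section 3 we recall wLpas and universal localisations and relate them to each other. In Section 4 we prove Theorem \ref{main} and derive its consequences, among them the embedding of all countable wLpas (Theorem \ref{countable}). Section 5 contains examples.

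\section{Notation}
We fix a field $K$. All algebras are $K$-algebras. They are unital, except for wLpas of infinite graphs and algebras of infinite matrices with finitely many nonzero entries. An \emph{embedding} is an injective algebra homomorphism, not necessarily unital. The free product of unital algebras $A$ and $B$ over $K$ is denoted by $A*B$. Modules are left modules unless we say otherwise, $\Ext$ means $\Ext^1$, and $\otimes$ means $\otimes_K$. We write $V(A)$ for the monoid of isomorphism classes of finitely generated projective $A$-modules.

We denote by $\LL=L_K(1,2)$ the algebra with generators $x_1,x_2,y_1,y_2$ and relations
\[y_ix_j=\delta_{ij}\quad(i,j=1,2),\qquad x_1y_1+x_2y_2=1.\]
It is simple \cite{leavitt}, and every nonzero finitely generated projective right $\LL$-module is isomorphic to $\LL$ \cite{bergman}. Hence $\Mat_n(\LL)\cong\LL\cong e\LL e$ for all $n\geq 1$ and all idempotents $e\neq 0$. So a nonzero unital algebra that embeds in $\LL$ also embeds unitally.

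\section{Weighted Leavitt path algebras and universal localisations}

\begin{definition}
Let $E=(E^0,E^1,s,r)$ be a directed graph in which each vertex emits finitely many edges, and let $w$ assign a positive integer to each edge. The pair $(E,w)$ is a \emph{(row-finite) weighted graph}. Let $w(v)$ be the largest weight of an edge with source $v$, or $0$ if there is no such edge. The algebra $L_K(E,w)$ is generated by pairwise orthogonal idempotents $v$ $(v\in E^0)$ and by elements
\[e_i\in s(e)L_K(E,w)r(e),\quad e_i^*\in r(e)L_K(E,w)s(e)\qquad(e\in E^1,\ 1\le i\le w(e)),\]
subject to
\[\sum_{e\in s^{-1}(v)}e_ie_j^*=\delta_{ij}v\quad(1\le i,j\le w(v)),\qquad \sum_{i=1}^{w(v)}e_i^*f_i=\delta_{ef}r(e)\quad(e,f\in s^{-1}(v))\]
for all $v\in E^0$. Here $e_i=e_i^*=0$ if $i>w(e)$.
\end{definition}

The algebra $\LL$ is the wLpa of the graph with one vertex and two loops of weight $1$. By \cite[Theorem 14]{preusser}, $V(L_K(E,w))$ is the monoid generated by the vertices and by further symbols $q^v_l$, with the relations
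\begin{equation}\label{rel}
q^v_{l-1}+(w_l-w_{l-1})v=q_l^v+\sum_{e\in s^{-1}(v),\ w(e)=w_l}r(e)\qquad(1\le l\le k).
\end{equation}
Here $w_1<\dots<w_k$ are the weights of the edges with source $v$, $w_0=0$ and $q_0^v=q_k^v=0$. Neither side of \eqref{rel} is an empty sum, so the vertices are nonzero in $L_K(E,w)$.

\begin{definition}
Let $\Sigma$ be a set of homomorphisms between finitely generated projective modules over an algebra $\Lambda$. The \emph{universal localisation} $\Lambda\to\Lambda_\Sigma$ is the universal unital homomorphism under which all members of $\Sigma$ become invertible.
\end{definition}

We use the following facts from \cite[Chapter 4]{schofield1}. Left and right projective modules give the same class of localisations. Restriction identifies the $\Lambda_\Sigma$-modules with the \emph{full} subcategory of those $\Lambda$-modules $X$ for which $\Hom(\sigma,X)$ is bijective for all $\sigma\in\Sigma$. This subcategory determines $\Lambda_\Sigma$, and the inclusion has the left adjoint $\Lambda_\Sigma\otimes_\Lambda-$. Finally, a universal localisation of $\Lambda_\Sigma$ at maps between projective modules induced from $\Lambda$ is again a universal localisation of $\Lambda$.

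By a \emph{path algebra} we always mean the path algebra $KQ$ of a finite directed graph $Q$. We compose arrows so that a $KQ$-module $X$ consists of vector spaces $X_v$ $(v\in Q^0)$ and linear maps $X_a:X_{s(a)}\to X_{r(a)}$ $(a\in Q^1)$.

\begin{example}\label{exL}
The algebra $\LL$ is the universal localisation of the free algebra $K\langle x_1,x_2\rangle$ at the row $(x_1\ x_2)$. Similarly $\LL*K[t,t^{-1}]$ is a universal localisation of $K\langle x_1,x_2,t\rangle$.
\end{example}

\begin{lemma}\label{wlpa}
If $(E,w)$ is finite, then $L_K(E,w)$ embeds in a universal localisation of a path algebra.
\end{lemma}
\begin{proof}
Let $H$ be generated by orthogonal idempotents with sum $1$, one for each generator $v$ or $q_l^v$ in \eqref{rel}, and by the entries of universal isomorphisms
\[Z_l:q_l^vH\oplus R_l\longrightarrow q^v_{l-1}H\oplus(vH)^{w_l-w_{l-1}},\qquad R_l=\bigoplus_{e\in s^{-1}(v),\ w(e)=w_l}r(e)H,\]
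and of their inverses. Then $H$ is a universal localisation of the path algebra whose arrows are the entries of the $Z_l$.

Fix $v$. Applying $Z_l,Z_{l-1},\dots,Z_1$ in turn gives an isomorphism
\[W_l:q_l^vH\oplus R_1\oplus\dots\oplus R_l\longrightarrow (vH)^{w_l}.\]
The isomorphism $W_k$ factors as follows. First $R_{l+1}\oplus\dots\oplus R_k$ is mapped onto $q_l^vH\oplus(vH)^{w_k-w_l}$, and then $W_l\oplus 1$ is applied. Hence $W_k$ maps $R_l$ into the first $w_l$ summands of $(vH)^{w_k}$, and the $R_l$-component of $W_k^{-1}$ vanishes on the remaining summands. So there is a homomorphism $\phi:L_K(E,w)\to H$ that fixes the vertices, sends $e_i$ to the $(i,e)$-entry of $W_k$ and sends $e_i^*$ to the $(e,i)$-entry of $W_k^{-1}$.

Put $A=L_K(E,w)$. Part I of the proof of \cite[Theorem 14]{preusser} provides idempotent matrices $\epsilon_l(v)\in\Mat_{w_l}(A)$ and isomorphisms
\[\im\epsilon_l(v)\oplus\bigoplus_{w(e)=w_l}r(e)A\longrightarrow\im\epsilon_{l-1}(v)\oplus(vA)^{w_l-w_{l-1}}\subseteq(vA)^{w_l}.\]
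They are given by the inclusion on $\im\epsilon_l(v)$ and by the column $(e_i)_i$ on $r(e)A$. They define a homomorphism
\[H\longrightarrow\End_A\Big(\bigoplus_v vA\oplus\bigoplus_{v,l}\im\epsilon_l(v)\Big)\]
which sends $W_k$ to the matrix $(e_i)_{i,e}$. Its composite with $\phi$ is the inclusion of the corner $A=\End_A(\bigoplus_v vA)$. Thus $\phi$ is injective.
\end{proof}

\begin{lemma}\label{acyclic}
If $R$ is a universal localisation of a path algebra, then $\Mat_2(R)$ is a universal localisation of the path algebra of a finite graph without oriented cycles.
\end{lemma}
\begin{proof}
Let $R=(KQ)_\Sigma$. Let $\hat Q$ have two vertices $v,v'$ and an arrow $\iota_v:v\to v'$ for each $v\in Q^0$, and an arrow $s(a)\to r(a)'$ for each $a\in Q^1$. Inverting the $\iota_v$ turns $K\hat Q$ into $\Mat_2(KQ)$. Every finitely generated projective module over a path algebra is a direct sum of the projective modules attached to the vertices (see \cite{ab}). Hence all finitely generated projective $\Mat_2(KQ)$-modules are induced from $K\hat Q$. So $\Mat_2(R)$ is a universal localisation of $K\hat Q$.
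\end{proof}

\section{The embedding theorem}
We begin with the algebra $R=K[x,x^{-1},(1-x)^{-1}]$. It has the basis $x^n$ $(n\in\mathbb Z)$, $(1-x)^{-n}$ $(n\ge1)$. Multiplication by $x$ sends each basis vector to a combination of at most two others. But for $n\geq 1$,
\[(1-x)^{-1}x^n=(1-x)^{-1}-(1+x+\dots+x^{n-1}),\]
and the number of terms is unbounded. Now put $f=x(1-x)$ and use the basis $f^n,xf^n$ $(n\in\mathbb Z)$. Then $x$, $x^{-1}$ and $(1-x)^{-1}$ all act by periodic band matrices. We obtain $R\subseteq\Mat_2(K[f,f^{-1}])$, and this Lpa embeds in $\LL$ by \cite{bs1}. In general there is no element like $f$. We will see that a suitable change of basis still exists.

Until Theorem \ref{main}, $\Lambda=KQ$ is the path algebra of a finite graph without oriented cycles. Thus $\Lambda$ is finite-dimensional and hereditary.

\begin{definition}
A \emph{semibrick} is a set $\SSS$ of finite-dimensional $\Lambda$-modules such that $\End(S)$ is a division algebra for all $S\in\SSS$, and $\Hom(S,S')=0$ for distinct $S,S'\in\SSS$. We put
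\[\SSS^\perp=\{X\mid \Hom(S,X)=0=\Ext(S,X)\text{ for all }S\in\SSS\}.\]
This is the module category of the universal localisation $\Lambda_\SSS$ of $\Lambda$ at projective resolutions of the members of $\SSS$. We call a module \emph{$\SSS$-filtered} if it has a finite filtration whose factors are direct sums of members of $\SSS$.
\end{definition}

The next two lemmas are versions of results in \cite{schofield2}. We include their short proofs.

\begin{lemma}\label{semibrick}
Every universal localisation of $\Lambda$ is of the form $\Lambda_\SSS$ for a semibrick $\SSS$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the category of finite-dimensional modules $C$ such that $\Hom(C,X)=0=\Ext(C,X)$ for all $\Lambda_\Sigma$-modules $X$. The kernel of a map $\sigma\in\Sigma$ is a projective direct summand of its domain. Hence $\Hom(\sigma,X)$ is bijective if and only if $\Hom(C,X)=0=\Ext(C,X)$ for $C=\ker\sigma\oplus\operatorname{coker}\sigma$. So the $\Lambda_\Sigma$-modules are exactly the modules perpendicular to $\mathcal E$.

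The condition on $\Hom$ passes to quotients. The condition on $\Ext$ passes to submodules, because $\Lambda$ is hereditary. Therefore $\mathcal E$ is closed under images, and then also under kernels and cokernels. Let $\SSS$ be a set of representatives of the simple objects of the abelian category $\mathcal E$. It is a semibrick, and every object of $\mathcal E$ is $\SSS$-filtered.
\end{proof}

Let $\SSS$ be a semibrick and $Y$ a $\Lambda$-module. For each $S\in\SSS$ choose a basis of $\Ext(S,Y)$ over $\End(S)$. These classes define an extension
\[0\longrightarrow Y\longrightarrow Y^+\longrightarrow T\longrightarrow 0,\]
where $T$ is a direct sum of members of $\SSS$ and every connecting map $\Hom(S,T)\to\Ext(S,Y)$ is bijective. We put $Y^{[0]}=Y$, $Y^{[n+1]}=(Y^{[n]})^+$ and $Y^{[\infty]}=\bigcup_nY^{[n]}$. If $\SSS$ is finite and $Y$ is finite-dimensional, then each $Y^{[n]}$ is finite-dimensional.

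\begin{lemma}\label{tower}
\begin{enumerate}[(i)]
\item For all $S\in\SSS$ and $0\leq n\leq\infty$ we have $\Hom(S,Y^{[n]})=\Hom(S,Y)$. Moreover $\Ext(S,Y^{[\infty]})=0$.
\item Suppose that $X\in\SSS^\perp$ is the union of submodules $X_0\subseteq X_1\subseteq\cdots$ with $\SSS$-filtered factors $X_{n+1}/X_n$. Then $X\cong\Lambda_\SSS\otimes_\Lambda X_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the long exact sequence, $\Hom(S,Y)\to\Hom(S,Y^+)$ is bijective and $\Ext(S,Y)\to\Ext(S,Y^+)$ is zero. Both functors commute with directed unions.

(ii) Let $Z\in\SSS^\perp$. Each restriction map $\Hom(X_{n+1},Z)\to\Hom(X_n,Z)$ is bijective. Hence so is $\Hom(X,Z)\to\Hom(X_0,Z)$.
\end{proof}

Now let $\SSS=\{S_1,\dots,S_m\}$ be a finite semibrick and put $G=S_1\oplus\dots\oplus S_m$. For a module $Y$ consider the standard complex $d_Y:C^0(Y)\to C^1(Y)$, where
\[C^0(Y)=\bigoplus_{v\in Q^0}\Hom_K(G_v,Y_v),\qquad C^1(Y)=\bigoplus_{a\in Q^1}\Hom_K(G_{s(a)},Y_{r(a)}),\]
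\[(d_Y\varphi)_a=Y_a\varphi_{s(a)}-\varphi_{r(a)}G_a.\]
Its kernel is $H(Y):=\Hom(G,Y)$ and its cokernel is $\Ext(G,Y)$. So $Y\in\SSS^\perp$ if and only if $d_Y$ is bijective. The spaces $C^0(Y)$ and $C^1(Y)$ depend only on the $Q^0$-graded vector space underlying $Y$. A graded linear map $\pi:Y\to Y'$ induces a map $\pi_*:C^0(Y)\to C^0(Y')$ by composition.

Choose a graded complement of $Y$ in $Y^+$ and identify it with $T=Y^+/Y$. An arrow $a$ then acts on $Y^+=Y\oplus T$ by a matrix $\left(\begin{smallmatrix}Y_a&\xi_a\\0&T_a\end{smallmatrix}\right)$. We call $\xi=(\xi_a)$ the \emph{gluing} given by the complement. Define $\xi_*:C^0(T)\to C^1(Y)$ by $(\xi_*\varphi)_a=\xi_a\varphi_{s(a)}$. Then
\begin{equation}\label{dplus}
d_{Y^+}(\psi+\varphi)=d_Y\psi+\xi_*\varphi+d_T\varphi\qquad(\psi\in C^0(Y),\ \varphi\in C^0(T)).
\end{equation}
The connecting map $H(T)\to\Ext(G,Y)$ is induced by $\xi_*$. Its bijectivity means that
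\begin{equation}\label{split}
C^1(Y)=d_YC^0(Y)\oplus\xi_*H(T)\quad\text{and}\quad\xi_*\text{ is injective on }H(T).
\end{equation}

\begin{lemma}\label{block}
Let $S\in\SSS$. There exist an integer $n\geq 0$, a graded linear retraction $\pi$ of $N=S^{[n]}$ onto $S$, and a graded complement $T$ of $N$ in $N^+$, whose gluing $\xi$ satisfies
\begin{equation}\label{key}
\xi_*C^0(T)\subseteq d_N(\ker\pi_*)+\xi_*H(T).
\end{equation}
\end{lemma}
\begin{proof}
Put $I=S^{[\infty]}$ and choose a graded linear retraction $\pi:I\to S$. By Lemma \ref{tower}(i), $d_I$ is surjective and has kernel $H(S)$. Hence there is a linear map
\[\Theta:C^1(I)\longrightarrow C^0(S)/H(S),\qquad\Theta(d_I\psi)=\pi_*\psi+H(S).\]

For $v\in Q^0$ let $W_v$ be the space of all $x\in I_v$ with the following two properties.
\begin{enumerate}[(a)]
\item $\pi(x)=0$.
\item For every arrow $a$ with $r(a)=v$ and every linear form $\mu$ on $G_{s(a)}$, the map $\Theta$ kills the element $g\mapsto\mu(g)x$ of the summand $\Hom_K(G_{s(a)},I_v)$ of $C^1(I)$.
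\end{enumerate}
The spaces $S$, $G$ and $C^0(S)$ are finite-dimensional and $Q$ is finite. So these are finitely many linear conditions, and $W=\bigoplus_vW_v$ has finite codimension in $I$. By construction $\pi(W)=0$ and $\Theta(C^1(W))=0$.

Since $I$ is the union of the $S^{[n]}$, we have $I=S^{[n]}+W$ for some $n$. Put $N=S^{[n]}$. Then $N^+=N+(W\cap N^+)$. Hence $N$ has a graded complement $T$ in $N^+$ with $T\subseteq W$. Let $\xi$ be its gluing.

Let $\varphi\in C^0(T)$. By \eqref{dplus} we have $\xi_*\varphi=d_I\varphi-d_T\varphi$, where $d_T\varphi\in C^1(T)\subseteq C^1(W)$. Since $\pi_*\varphi=0$, it follows that $\Theta(\xi_*\varphi)=0$. On the other hand, by \eqref{split} and \eqref{dplus} we can write
\[\xi_*\varphi=d_N\psi+\xi_*h=d_I(\psi+h)\qquad(\psi\in C^0(N),\ h\in H(T)).\]
Therefore $\pi_*\psi=\pi_*(\psi+h)$ lies in $H(S)$. Replacing $\psi$ by $\psi-\pi_*\psi$ does not change $d_N\psi$, and it gives $\pi_*\psi=0$.
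\end{proof}

Fix a finite-dimensional module $P$ with $H(P)=0$. For $1\le j\le m$ let $(N_j,\pi_j,T_j,\xi^j)$ be the data given by Lemma \ref{block} for $S_j$. Put $N_0=P$ and $\pi_0=0$, and let $\xi^0$ be the gluing of any graded complement $T_0$ of $P$ in $P^+$. By \eqref{split}, the inclusion \eqref{key} also holds for $j=0$. Fix decompositions
\[T_j=\bigoplus_{i=1}^mS_i^{\,r_{ji}}\qquad(0\le j\le m).\]

\begin{definition}\label{defX}
A \emph{solution} is a family $U=(U_0,\dots,U_m)$ of vector spaces together with linear isomorphisms
\[\tau_i:U_i\longrightarrow\bigoplus_{j=0}^mU_j^{\,r_{ji}}\qquad(1\le i\le m).\]
Given a solution, we form the $\Lambda$-modules
\[N=\bigoplus_{j=0}^mN_j\otimes U_j,\qquad T=\bigoplus_{j=0}^mT_j\otimes U_j=\bigoplus_{i=1}^mS_i\otimes\bigoplus_{j=0}^mU_j^{\,r_{ji}}.\]
Put $\xi=\bigoplus_j\xi^j\otimes1$. Let $\rho:N\to T$ be the graded linear map that is zero on $N_0\otimes U_0$ and equals $\pi_i\otimes\tau_i$ on $N_i\otimes U_i$ for $i\geq 1$. We denote by $X(U)$ the $\Lambda$-module that has the same graded vector space as $N$, and on which an arrow $a$ acts by
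\[N_a+\xi_a\rho_{s(a)}.\]
\end{definition}

\begin{lemma}\label{perp}
For every solution $U$, the module $X(U)$ belongs to $\SSS^\perp$.
\end{lemma}
\begin{proof}
Write $X=X(U)$. Then $d_X=d_N+\xi_*\rho_*$. Property \eqref{split} passes from the $N_j$ to $N$. Since the $\tau_i$ are injective, \eqref{key} gives
\begin{equation}\label{key2}
\xi_*C^0(T)\subseteq d_N(\ker\rho_*)+\xi_*H(T).
\end{equation}
By Lemma \ref{tower}(i) we have $H(N)=H(\bigoplus_{i\ge1}S_i\otimes U_i)$. The map $\rho$ restricts to a module isomorphism $\bigoplus_{i\ge1}S_i\otimes U_i\to T$. Hence $\rho_*$ maps $H(N)$ bijectively onto $H(T)$.

We first show that $d_X$ is surjective. Its image contains $d_X(\ker\rho_*)=d_N(\ker\rho_*)$ and $d_XH(N)=\xi_*H(T)$. By \eqref{key2} it contains $\xi_*C^0(T)$. Therefore it contains $d_N\psi=d_X\psi-\xi_*\rho_*\psi$ for every $\psi\in C^0(N)$. By \eqref{split} it is all of $C^1(N)$.

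Now suppose that
\begin{equation}\label{ker}
d_N\psi+\xi_*\rho_*\psi=0.
\end{equation}
By \eqref{key2} we can write $\xi_*\rho_*\psi=d_N\psi'+\xi_*h$ with $\rho_*\psi'=0$ and $h\in H(T)$. Then $d_N(\psi+\psi')+\xi_*h=0$. By \eqref{split} this gives $\psi+\psi'\in H(N)$. Consequently $\rho_*\psi=\rho_*(\psi+\psi')$ lies in $H(T)$. We may now apply \eqref{split} to \eqref{ker}, and we obtain $d_N\psi=0$ and $\rho_*\psi=0$. Since $\rho_*$ is injective on $H(N)$, we have $\psi=0$.
\end{proof}

\begin{lemma}\label{faithful}
For every solution $U$, the $\Lambda_\SSS$-module $X(U)$ has a submodule isomorphic to $(\Lambda_\SSS\otimes_\Lambda P)\otimes U_0$.
\end{lemma}
\begin{proof}
Define subspaces $U_j^{(n)}\subseteq U_j$ as follows. Put $U_0^{(n)}=U_0$ for all $n$, and for $i\ge1$ put
\[U_i^{(0)}=0,\qquad U_i^{(n+1)}=\tau_i^{-1}\Big(\bigoplus_{j=0}^m\big(U_j^{(n)}\big)^{r_{ji}}\Big).\]
These subspaces increase with $n$. Their unions, with the restrictions of the $\tau_i$, form a solution $U'$. The module $X(U')$ is a submodule of $X(U)$, and it lies in $\SSS^\perp$ by Lemma \ref{perp}.

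The module $X(U')$ is the union of the graded subspaces $X_n=\bigoplus_jN_j\otimes U_j^{(n)}$. The maps $\xi_a\rho_{s(a)}$ kill $X_0$ and send $X_{n+1}$ into $X_n$. Hence the $X_n$ are submodules, $X_0=P\otimes U_0$, and
\[X_{n+1}/X_n\cong\bigoplus_{i=1}^mN_i\otimes\big(U_i^{(n+1)}/U_i^{(n)}\big)\]
as $\Lambda$-modules. These factors are $\SSS$-filtered. Now apply Lemma \ref{tower}(ii).
\end{proof}

\begin{theorem}\label{main}
For a finitely generated algebra $A$ the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ embeds in $L_K(1,2)$.
\item $A$ embeds in $L_K(E,w)$ for some finite weighted graph $(E,w)$.
\item $A$ embeds in a universal localisation of a path algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma \ref{wlpa}. Assume (iii), with $A\ne0$. By Lemmas \ref{acyclic} and \ref{semibrick} we may suppose that $A\subseteq\Lambda_\SSS$, where $\Lambda=KQ$, the graph $Q$ has no oriented cycles and $\SSS$ is a semibrick. The proof has two parts. In Part I we reduce to the case where $\SSS$ is finite. In Part II we embed $\Lambda_\SSS$ in $\LL$ in that case.

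\medskip
\noindent{\bf Part I.} Start with the module $\Lambda$ and repeatedly factor out the image of a nonzero homomorphism from a member of $\SSS$. After finitely many steps we reach a quotient $P$ with $\Hom(S,P)=0$ for all $S\in\SSS$. Let $\SSS_1$ be the finite set of members of $\SSS$ that were used.

Let $\SSS_1\subseteq\SSS_0\subseteq\SSS$. For $Z\in\SSS_0^\perp$, every homomorphism $\Lambda\to Z$ factors through $P$. Hence
\begin{equation}\label{free}
\Lambda_{\SSS_0}\otimes_\Lambda P\cong\Lambda_{\SSS_0}.
\end{equation}
By Lemma \ref{tower}, $\Lambda_{\SSS_0}$ is therefore isomorphic as a module to $P^{[\infty]}$, formed with respect to $\SSS_0$. This module receives no nonzero homomorphism from a member of $\SSS_0$. It receives none from any other $S\in\SSS$ either, because $\Hom(S,P)=0$ and $\Hom(S,S')=0$ for $S'\in\SSS_0$.

Apply Lemma \ref{tower}(i) again, now with respect to $\SSS$. It shows that the module $\Lambda_{\SSS_0}$ is contained in a $\Lambda_\SSS$-module. So the homomorphism $\Lambda_{\SSS_0}\to\Lambda_\SSS$ is injective. The algebra $\Lambda_\SSS$ is the direct limit of the $\Lambda_{\SSS_0}$ with $\SSS_0$ finite. Since $A$ is finitely generated, it lies in one of them. We replace $\SSS$ by this finite set, and keep $P$.

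\medskip
\noindent{\bf Part II.} Let $\SSS=\{S_1,\dots,S_m\}$, and form the data preceding Definition \ref{defX} with the module $P$ of Part I. Let $J$ be the smallest subset of $\{0,\dots,m\}$ that contains $0$ and contains $i$ whenever $r_{ji}>0$ for some $j\in J$. Put $U_j=\LL$ for $j\in J$ and $U_j=0$ otherwise, regarded as right $\LL$-modules.

Let $1\le i\le m$. The module $\bigoplus_jU_j^{\,r_{ji}}$ is nonzero and free of finite rank if $i\in J$, and it is zero if $i\notin J$. In both cases it is isomorphic to $U_i$. So there is a solution $U$ in which all the $\tau_i$ are $\LL$-linear.

The space $X=X(U)$ is a free right $\LL$-module of finite rank, and $\LL$ acts on it by $\Lambda$-endomorphisms. By Lemma \ref{perp}, $X$ is a $\Lambda_\SSS$-module. Since the $\Lambda_\SSS$-modules form a full subcategory of the $\Lambda$-modules, $\LL$ acts by $\Lambda_\SSS$-endomorphisms. By Lemma \ref{faithful} and \eqref{free}, $X$ contains a nonzero free $\Lambda_\SSS$-module. Therefore the homomorphism
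\[\Lambda_\SSS\longrightarrow\End_\LL(X)\cong\LL\]
is injective.
\end{proof}

\begin{corollary}\label{products}
A free product of countably many nonzero unital algebras that embed in $\LL$ again embeds in $\LL$.
\end{corollary}
\begin{proof}
Each factor embeds unitally in $\LL$. By the normal form in free products, their free product embeds in the free product of countably many copies of $\LL$. The latter is isomorphic to the subalgebra of $\LL*K[t,t^{-1}]$ generated by the subalgebras $t^n\LL t^{-n}$ $(n\geq 0)$. Now use Example \ref{exL} and Theorem \ref{main}.
\end{proof}

The next theorem extends the theorem of Brownlowe and S{\o}rensen \cite{bs1}, for row-finite graphs and coefficients in a field, to arbitrary weights.

\begin{theorem}\label{countable}
If $(E,w)$ is a row-finite weighted graph with countably many vertices, then $L_K(E,w)$ embeds in $L_K(1,2)$.
\end{theorem}
\begin{proof}
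For $v\in E^0$ let $E_v$ be the finite weighted graph with edges $s^{-1}(v)$ and vertices $\{v\}\cup r(s^{-1}(v))$. Put $A_v=L_K(E_v,w)$. Choose a basis of $A_v$ that consists of the vertices and of a set $\mathcal B_v$ of further elements, each lying in some $uA_vu'$ with $u,u'\in E_v^0$.

By Theorem \ref{main}, $A_v$ embeds unitally in $\LL$. The vertices are nonzero, so $u\LL\cong\LL$ for each $u\in E_v^0$. This gives an embedding $\theta_v$ of $A_v$ in the algebra of $E_v^0\times E_v^0$-matrices over $\LL$ that sends each vertex $u$ to the matrix unit $\varepsilon_{uu}$. Let $B_v$ be the free product of $\LL$ with the group algebra of the free group on symbols $g_u$ $(u\in E^0_v)$. For $x\in uA_vu'$ put
\[\tilde x=g_u\,\theta_v(x)_{uu'}\,g_{u'}^{-1}\in B_v.\]
Then $\tilde u=1$ for each vertex $u$. By the normal form in $B_v$, the element $1$ and the elements $\tilde x$ $(x\in\mathcal B_v)$ are linearly independent.

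Let $B$ be the free product of all the $B_v$. Apart from the orthogonality of the vertices, each defining relation of $L_K(E,w)$ is a defining relation of some $A_v$. Hence the maps $x\mapsto\tilde x\,\varepsilon_{uu'}$ $(x\in uA_vu')$ define a homomorphism from $L_K(E,w)$ to the algebra $\Mat_\infty(B)$ of finitely supported $E^0\times E^0$-matrices over $B$.

The algebra $L_K(E,w)$ is spanned by the vertices and by the products $z_1\cdots z_n$, where
\[z_k\in\mathcal B_{v_k}\cap u_{k-1}A_{v_k}u_k,\qquad v_k\neq v_{k+1}.\]
Their images are the elements $\varepsilon_{uu}$ and $\tilde z_1\cdots\tilde z_n\,\varepsilon_{u_0u_n}$. These are linearly independent by the normal form in $B$. So the homomorphism is injective.

The algebra $B$ is a countable free product of copies of $\LL$ and $K[t,t^{-1}]$. It embeds in $\LL$ by Theorem \ref{main} and Corollary \ref{products}. Finally number the vertices. Then $a\,\varepsilon_{kl}\mapsto x_1^kx_2\,a\,y_2y_1^l$ is an embedding of $\Mat_\infty(\LL)$ in $\LL$.
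\end{proof}

The $V$-monoid tells us which other algebras are universal in the same way, up to passing to matrices.

\begin{corollary}\label{paradox}
For a unital algebra $B$ the following are equivalent.
\begin{enumerate}[(i)]
\item There are a nonzero $x\in V(B)$ and $n\ge1$ with $(n+1)x\le nx$ in the algebraic preorder.
\item Some matrix algebra $\Mat_k(B)$ contains every finitely generated subalgebra of a universal localisation of a path algebra, and the wLpa of every countable row-finite weighted graph.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (i). Then $y=nx$ satisfies $y=2y+h$ for some $h\in V(B)$, and $z=y+h$ is nonzero with $2z=z$. An idempotent matrix of class $z$ gives a nonzero homomorphism $\LL\to\Mat_k(B)$. It is injective because $\LL$ is simple. Now (ii) follows from Theorems \ref{main} and \ref{countable}. Conversely, if $\Mat_k(B)$ contains $\LL$, then the class $z$ of the identity of $\LL$ is nonzero and $2z=z$.
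\end{proof}

For a finite weighted graph, condition (i) can be checked in the presentation \eqref{rel}. The following corollary does not mention localisations.

\begin{corollary}\label{points}
Let $\sigma_1,\dots,\sigma_k$ be matrices of arbitrary, possibly rectangular, sizes over a free algebra $K\langle t_1,\dots,t_n\rangle$. If they all become invertible at some $n$-tuple in some nonzero algebra, then they all become invertible at some $n$-tuple in $L_K(1,2)$.
\end{corollary}
\begin{proof}
The universal localisation at $\sigma_1,\dots,\sigma_k$ is nonzero and finitely generated. So it embeds unitally in $\LL$.
\end{proof}

\begin{corollary}
For $K=\mathbb C$, every finitely generated subalgebra of a universal localisation of a path algebra embeds in the Cuntz algebra $\mathcal O_2$. In particular it has a faithful representation by bounded operators on a Hilbert space.
\end{corollary}
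\begin{proof}
The two generating isometries of $\mathcal O_2$ and their adjoints satisfy the relations of the simple algebra $L_{\mathbb C}(1,2)$.
\end{proof}

\section{Examples}

\begin{example}
Let $2\le m<n$. The Leavitt algebra $L_K(m,n)$ is a wLpa and a domain \cite{hp}. It embeds in $L_K(1,2)$ by Theorem \ref{main}. There is no embedding in the other direction, because $L_K(1,2)$ has zero divisors. But the generator $v$ of $V(L_K(m,n))$ satisfies $mv=nv$. So $L_K(1,2)$ embeds in a matrix algebra over $L_K(m,n)$, by Corollary \ref{paradox}.
\end{example}

\begin{example}
Let $(E,w)$ have one vertex $v$, one loop of weight $2$ and three loops of weight $3$. By \cite[Corollary 16]{preusser}, $A=L_K(E,w)$ is a domain that is isomorphic neither to an Lpa nor to a Leavitt algebra. Its $V$-monoid is $\langle v,q\mid 2v=q+v,\ q+v=3v\rangle$. Thus $2v=4v$, and $\LL$ embeds in $\Mat_2(A)$. By Theorem \ref{main}, $\Mat_2(A)$ also embeds in $\LL$. So these two algebras have the same subalgebras up to isomorphism.
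\end{example}

\begin{example}
The free field on $t_1,\dots,t_n$ is the universal localisation of the free algebra $K\langle t_1,\dots,t_n\rangle$ at all full matrices \cite{cohn}. Hence every finitely generated subalgebra of it embeds in $\LL$. For instance, there are $a,b\in\LL$ such that $a$, $b$, $a+b$ and $ab-ba$ are invertible, and such that $a$, $b$ and the four inverses satisfy exactly the polynomial relations that hold in the free field. Every finitely generated group of invertible matrices over the free field is a subgroup of the group of units of $\LL$.
\end{example}

\begin{example}
The von Neumann regular algebra $Q_K(E)$ of a finite graph $E$ is a universal localisation of a path algebra, and it contains the Lpa $L_K(E)$ \cite{ab}. Let $E$ have one vertex and two loops. Then $\LL\subseteq Q_K(E)$, while every finitely generated subalgebra of $Q_K(E)$ embeds in $\LL$. So the two algebras have the same finitely generated subalgebras up to isomorphism.
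\end{example}

\begin{example}
Finite generation cannot be omitted from Theorem \ref{main}. The field $K(t)$ is a universal localisation of $K[t]$. If $K$ is uncountable, then $K(t)$ has uncountable dimension over $K$, whereas $\LL$ has countable dimension.
\end{example}

\begin{thebibliography}{99}

\bibitem{ab} P. Ara, M. Brustenga, \emph{The regular algebra of a quiver}, J. Algebra {\bf 309} (2007), 207--235.

\bibitem{bergman} G. M. Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. {\bf 200} (1974), 33--88.

\bibitem{br} J. Berstel, C. Reutenauer, Noncommutative rational series with applications, Cambridge University Press, 2011.

\bibitem{bs1} N. Brownlowe, A. P. W. S{\o}rensen, \emph{Leavitt $R$-algebras over countable graphs embed into $L_{2,R}$}, J. Algebra {\bf 454} (2016), 334--356.

\bibitem{bs2} N. Brownlowe, A. P. W. S{\o}rensen, \emph{$L_{2,\mathbb Z}\otimes L_{2,\mathbb Z}$ does not embed in $L_{2,\mathbb Z}$}, J. Algebra {\bf 456} (2016), 1--22.

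\bibitem{cohn} P. M. Cohn, Free ideal rings and localization in general rings, Cambridge University Press, 2006.

\bibitem{hazrat} R. Hazrat, \emph{The graded structure of Leavitt path algebras}, Israel J. Math. {\bf 195} (2013), 833--895.

\bibitem{hp} R. Hazrat, R. Preusser, \emph{Applications of normal forms for weighted Leavitt path algebras: simple rings and domains}, Algebr. Represent. Theory {\bf 20} (2017), 1061--1083.

\bibitem{kp} E. Kirchberg, N. C. Phillips, \emph{Embedding of exact $C^*$-algebras in the Cuntz algebra $\mathcal O_2$}, J. Reine Angew. Math. {\bf 525} (2000), 17--53.

\bibitem{leavitt} W. G. Leavitt, \emph{The module type of homomorphic images}, Duke Math. J. {\bf 32} (1965), 305--311.

\bibitem{preusser} R. Preusser, \emph{The $V$-monoid of a weighted Leavitt path algebra}, Israel J. Math. {\bf 234} (2019), 125--147. Numbering follows the arXiv version of July 2018.

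\bibitem{schofield1} A. H. Schofield, Representations of rings over skew fields, London Math. Soc. Lecture Note Series {\bf 92}, Cambridge University Press, 1985.

\bibitem{schofield2} A. H. Schofield, \emph{Universal localisations of hereditary rings}, arXiv:0708.0257.

\end{thebibliography}
\end{document}
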